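\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\E}{\operatorname*{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cube}{\{-1,1\}^n}

\begin{document}

\title{Weak Influence:\\ The $L_p$ Influence of a Bounded Polynomial Is Linear in Its Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a polynomial of degree $d$ that maps the Boolean cube $\cube$ into
$[-1,1]$. Parseval's identity shows that the total $L_2$ influence of $f$ is at
most $d$. A linear bound has been conjectured all the way down to $L_1$, but to
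our knowledge none was known for any exponent $p<2$. We settle the question for
every $p>1$: the total $L_p$ influence is at most $\frac{2p}{p-1}\,d$,
regardless of $n$. At $p=1$ we prove the weak-type form of the conjecture. Namely,
a random input has on average at most $2d/\delta$ coordinates along which the
derivative of $f$ has magnitude $\delta$ or more, and this is tight up to a
constant for all $d$ and $\delta$. It follows that the total $L_1$ influence is
$O(d\log(2n/d))$, where the best previous bound was $\min\{d^2,\sqrt{nd}\}$. We do
not remove this last logarithm. Our approach resembles two lower-bound arguments for
the \textsc{Weak Parity} problem: amplifying a function before applying a degree
bound to it, and bounding the degrees in a subgraph of the hypercube.
\end{abstract}

\section{Introduction\label{INTRO}}

For $x\in\cube$, write $x^{j}$ for $x$ with its $j^{th}$ coordinate negated. The
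\textit{derivatives} and the \textit{total $L_p$ influence} of a function
$f:\cube\rightarrow\mathbb{R}$ are
\begin{equation}
D_jf(x):=\frac{f(x)-f(x^{j})}{2},\qquad
\Inf^{(p)}(f):=\sum_{j=1}^{n}\E_{x}\left\vert D_jf(x)\right\vert ^{p},
\end{equation}
where $x$ is uniform. Call $f$ \textit{bounded} if its values lie in $[-1,1]$.
One of the first things anyone learns in the analysis of Boolean functions is that
a bounded $f$ of degree $d$ satisfies $\Inf^{(2)}(f)\leq d$.

But is there anything special about the exponent $2$? Aaronson and Ambainis, in
connection with their work on quantum speedups \cite{aa}, asked whether
$\Inf^{(1)}(f)$ is also bounded by a function of $d$ alone.\footnote{This is a
different question from the Aaronson--Ambainis Conjecture on the existence of an
influential variable, a proof of which was recently announced by Turturean
\cite{turturean}.} Ba\v{c}kurs and Bavarian \cite{bb} showed that it is
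$O(d^{3})$. Filmus, Hatami, Keller, and Lifshitz \cite{fhkl} improved this to
$d^{2}$, and to $O(d\log d)$ when $f$ is homogeneous. For $1\leq p\leq2$ they
obtained
\begin{equation}
\Inf^{(p)}(f)\leq d^{3-p}. \label{old}
\end{equation}
Eskenazis and Ivanisvili \cite{ei} later lowered the exponent in (\ref{old}) for
$p>1$ close to $1$, though not to the value $1$. Meanwhile, no known example has
influence more than linear in $d$, and a linear bound is conjectured (see
\cite{bb,fhkl}). This brings us to the subject of the paper.

\begin{problem}[Linear influence]\label{prob}
Fix $p\in[1,2)$. Is $\Inf^{(p)}(f)=O(d)$ for every bounded $f$ of degree $d$,
with a constant that does not depend on $n$?
\end{problem}

A few simple observations will show where the difficulty lies.

\begin{enumerate}
\item[(i)] Since $|D_jf|\leq1$, the quantity $\Inf^{(p)}(f)$ can only grow as
$p$ decreases. Thus the problem is trivial for $p\geq2$ and hardest at $p=1$. If
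$f$ takes only the values $\pm1$, then all the exponents give the same number. The
whole issue is whether a bounded polynomial can have very many \textit{small}
derivatives.

\item[(ii)] The Cauchy--Schwarz inequality gives $\Inf^{(1)}(f)\leq\sqrt{nd}$,
which is linear in $d$ only when $n=O(d)$.

\item[(iii)] The $d^{2}$ bound of \cite{fhkl} holds at each input separately:
$\sum_j|D_jf(x)|\leq d^{2}$ for all $x$. In that form it cannot be improved, as one
sees by applying the degree-$d$ Chebyshev polynomial to $(x_1+\cdots+x_n)/n$,
taking $x=(1,\ldots,1)$, and letting $n\rightarrow\infty$. So a better bound has
to use the averaging over $x$.

\item[(iv)] It is natural to count the derivatives one size at a time. For
$0<\delta\leq1$, define the \textit{weak influence}
\begin{equation}
N_\delta(f):=\sum_{j=1}^{n}\Pr_{x}\left[  \left\vert D_jf(x)\right\vert
\geq\delta\right]  .
\end{equation}
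The $L_2$ bound gives $N_\delta(f)\leq d/\delta^{2}$, and the $L_1$ bound gives
$N_\delta(f)\leq d^{2}/\delta$. The first has the right dependence on $d$, and
the second has the right dependence on $\delta$. We would like both at once.
\end{enumerate}

A similar difficulty arose in the work of Aaronson, Ambainis, Balodis, and
Bavarian \cite{aabb} on \textsc{Weak Parity}, the task of computing parity on
slightly more than half of all inputs. There, too, the standard Fourier argument
says nothing when applied directly: an algorithm can succeed at the task while
having zero correlation with parity. Those authors found two ways around this.
The first is to \textit{amplify} the algorithm, paying a factor in the degree, and
to apply the degree bound only afterwards. The second is to look at the
\textit{subgraph of the hypercube} induced by the inputs where the algorithm
succeeds. The acceptance probability jumps across every edge of that subgraph, so
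an efficient algorithm forces the subgraph to have small degrees.

Our two arguments resemble these, but neither needs parity. Each of them, applied to the
$\delta$-jumps of an arbitrary bounded polynomial, gives $N_\delta(f)=O(d/\delta)$.

\section{Our Results\label{RESULTS}}

Our main result is the following.

\begin{theorem}\label{main}
Let $f:\cube\rightarrow[-1,1]$ have degree $d\geq1$. Then:
\begin{enumerate}
\item[(a)] $N_\delta(f)\leq 2d/\delta$ for all $0<\delta\leq1$.
\item[(b)] $\Inf^{(p)}(f)\leq\dfrac{2p}{p-1}\,d$ for all $p>1$.
\item[(c)] $\Inf^{(1)}(f)\leq\dfrac{2}{\pi}\,d\left(  2+\ln\dfrac{n}{d}\right)$.
\end{enumerate}
\end{theorem}

Part (b) answers Problem \ref{prob} affirmatively for every $p>1$, and its
dependence on $d$ is optimal. At $p=1$ we fall short of a complete answer: we get
the dimension-free weak-type bound (a), and the strong bound (c) with a
logarithmic loss. The latter is $O(d\log d)$ when $n$ is polynomial in $d$, which
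was previously known for homogeneous $f$, and it is $o(d^{2})$ whenever
$n=2^{o(d)}$. When $\log n$ is much larger than $d$, the bound $d^{2}$ of
\cite{fhkl} remains the best that we know.

In Section \ref{AMP}, we give an elementary proof of (a), with $4\pi$ in place of
$2$. The proof composes $f$ with Chebyshev polynomials of degree $O(1/\delta)$.
This turns jumps of size $\delta$ into jumps of constant size, and the $L_2$ bound
counts those efficiently. The argument even controls the jumps of $\arccos f$,
which can be much larger than those of $f$.

In Section \ref{SUB}, we strengthen (a) in a different direction. We show that
the graph formed by the $\delta$-jumps of $f$ has \textit{spectral radius} at most
$2d/\delta$. In particular, every one of its subgraphs has average degree at most
$2d/\delta$. The closest earlier result is due to Aaronson, Ben-David, Kothari,
Rao, and Tal \cite{abkrt}. Following Huang's proof of the Sensitivity Conjecture
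\cite{huang}, they bounded the spectral radius of the sensitivity graph of a
Boolean function in terms of its approximate degree. Their argument handles jumps
across a single gap in the range of $f$. Ours handles all jumps of a given size,
wherever in $[-1,1]$ they occur.

Section \ref{INF} derives (b) and (c), along with some refinements. For example,
we get a dimension-free linear bound when $|t|^{p}$ is replaced by
$|t|/\ln^{2}(e/|t|)$, and we get a version for biased product distributions.
Finally, Section \ref{TIGHT} shows that (a) and (b) are tight, and explains why a
counterexample at $p=1$ cannot come from an efficient quantum algorithm.

\section{Preliminaries\label{PRELIM}}

O'Donnell's book \cite{odonnell} covers the background on Fourier analysis. Below
we collect the few facts that we use.

\subsection{Degree and Influence}

Every $g:\cube\rightarrow\mathbb{R}$ has a unique expansion
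$g=\sum_{S\subseteq[n]}\widehat{g}(S)\chi_S$, where $\chi_S(x)=\prod_{j\in S}x_j$.
Its degree is the largest $|S|$ with $\widehat{g}(S)\neq0$. If $P$ is a univariate
polynomial of degree $k$, then $\deg(P\circ g)\leq k\deg(g)$. Parseval's identity
gives the following.

\begin{proposition}[folklore]\label{parseval}
If $g$ is bounded, then
$\Inf^{(2)}(g)=\sum_S|S|\,\widehat{g}(S)^{2}\leq\deg(g)$.
\end{proposition}

\subsection{Trigonometric Polynomials}

The Chebyshev polynomial $T_k$ has degree $k$ and satisfies
$T_k(\cos\theta)=\cos k\theta$. Hence $T_k\circ f$ is bounded whenever $f$ is. The
\textit{Fej\'{e}r kernel} of order $K$ is
\begin{equation}
\Phi_K(\varphi):=1+2\sum_{k=1}^{K-1}\left(  1-\frac{k}{K}\right)  \cos
k\varphi=\frac{1}{K}\left(  \frac{\sin(K\varphi/2)}{\sin(\varphi/2)}\right)^{2}.
\label{fejer}
\end{equation}
It is nonnegative, and $\Phi_K(0)=K$. We also need one classical inequality; see
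Zygmund \cite[Chapter X]{zygmund}.

\begin{theorem}[Bernstein]\label{bernstein}
If $P(\theta)=\sum_{k=-d}^{d}c_ke^{\ii k\theta}$ with $c_k\in\mathbb{C}$, then
$|P^{\prime}(0)|\leq d\cdot\max_{\theta\in\mathbb{R}}|P(\theta)|$.
\end{theorem}

\subsection{Matrices on the Hypercube}

All our matrices have rows and columns indexed by $\cube$, and $\Vert\cdot\Vert$
is the operator norm. Given a bounded $f$ and a function $h$ on $[-1,1]$, let
$A_f[h]$ be the matrix with entries
\begin{equation}
A_f[h](x,x^{j}):=h\left(  D_jf(x)\right)  ,
\end{equation}
and with zeroes at all pairs that are not hypercube edges. Since
$D_jf(x^{j})=-D_jf(x)$, this matrix is symmetric when $h$ is even. Evaluating its
quadratic form at the constant unit vector shows that, for real $h$,
\begin{equation}
\sum_{j=1}^{n}\E_{x}h\left(  D_jf(x)\right)  \leq\left\Vert A_f[h]\right\Vert .
\label{avg}
\end{equation}
The norm is monotone on entrywise nonnegative matrices. So if
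$0\leq h_1\leq h_2$, then $\Vert A_f[h_1]\Vert\leq\Vert A_f[h_2]\Vert$.

The \textit{jump graph} $G_\delta(f)$ has vertex set $\cube$, and contains the
edge $\{x,x^{j}\}$ exactly when $|D_jf(x)|\geq\delta$. Its average degree is
$N_\delta(f)$. We write $\lambda(G_\delta(f))$ for the norm of its adjacency
matrix.

\section{Upper Bound via Amplification\label{AMP}}

The usual way to amplify a gap of size $\delta$ is to compose with a polynomial
that approximates a step function. That requires knowing where the gap is. Here
the jumps can be anywhere in $[-1,1]$, and handling $1/\delta$ locations one by
one would give back the bound $d/\delta^{2}$. So we use amplifiers that
\textit{oscillate}. Any one of them may send two given values to the same place,
but on average they pull the values apart.

\begin{lemma}\label{separate}
Let $0<\eta\leq\pi$ and $K:=\lceil2\pi/\eta\rceil$. If $\alpha,\beta\in[0,\pi]$
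satisfy $|\alpha-\beta|\geq\eta$, then
\begin{equation}
\sum_{k=1}^{K-1}\left(  1-\frac{k}{K}\right)  \left(  \cos k\alpha-\cos
k\beta\right)  ^{2}\geq\frac{K}{4}. \label{sep}
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\left(  \cos k\alpha-\cos k\beta\right)  ^{2}=1+\tfrac{1}{2}\cos2k\alpha
+\tfrac{1}{2}\cos2k\beta-\cos k(\alpha-\beta)-\cos k(\alpha+\beta).
\]
By (\ref{fejer}), summing $\cos k\varphi$ against the weights $1-k/K$ gives
$(\Phi_K(\varphi)-1)/2$. The five coefficients above add up to $0$, so the
constant terms cancel, and the left side of (\ref{sep}) equals
\begin{equation}
\frac{1}{2}\left(  K+\tfrac{1}{2}\Phi_K(2\alpha)+\tfrac{1}{2}\Phi_K(2\beta)
-\Phi_K(\alpha-\beta)-\Phi_K(\alpha+\beta)\right)  . \label{five}
\end{equation}
Both $|\alpha-\beta|$ and $\alpha+\beta$ lie in $[\eta,2\pi-\eta]$. For $\varphi$
in that interval, $\sin(\varphi/2)\geq\sin(\eta/2)\geq\eta/\pi$, and therefore
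\[
\Phi_K(\varphi)\leq\frac{\pi^{2}}{K\eta^{2}}\leq\frac{K}{4}.
\]
Since $\Phi_K$ is even and nonnegative, (\ref{five}) is at least
$\frac{1}{2}(K-K/2)=K/4$.
\end{proof}

\begin{theorem}\label{angle}
Let $f$ be bounded and of degree $d$, and put $\theta(x):=\arccos f(x)\in[0,\pi]$.
Then for all $0<\eta\leq\pi$,
\begin{equation}
\sum_{j=1}^{n}\Pr_{x}\left[  \left\vert \theta(x)-\theta(x^{j})\right\vert
\geq\eta\right]  \leq\frac{8\pi d}{\eta}. \label{anglebound}
\end{equation}
In particular, $N_\delta(f)\leq4\pi d/\delta$ for all $0<\delta\leq1$.
\end{theorem}

\begin{proof}
Let $Z$ be the left side of (\ref{anglebound}), and let $K:=\lceil2\pi/\eta\rceil$.
The function $g_k:=T_k\circ f=\cos k\theta$ is bounded and has degree at most $kd$.
Apply Lemma \ref{separate} on each edge where $\theta$ jumps by at least $\eta$,
and then apply Proposition \ref{parseval} to each $g_k$. This gives
\begin{align}
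Z\cdot\frac{K}{4}  &  \leq\sum_{k=1}^{K-1}\left(  1-\frac{k}{K}\right)
\sum_{j=1}^{n}\E_{x}\left(  g_k(x)-g_k(x^{j})\right)  ^{2}\\
&  =4\sum_{k=1}^{K-1}\left(  1-\frac{k}{K}\right)  \Inf^{(2)}(g_k)\\
&  \leq4d\sum_{k=1}^{K-1}\left(  1-\frac{k}{K}\right)  k=\frac{2d\,(K^{2}-1)}{3}.
\end{align}
So $Z\leq8dK/3$. Since $K\leq2\pi/\eta+1\leq3\pi/\eta$, we get (\ref{anglebound}).

For the last statement, note that the cosine is $1$-Lipschitz. Hence
$|D_jf(x)|\geq\delta$ implies $|\theta(x)-\theta(x^{j})|\geq2\delta$, and we can
take $\eta=2\delta$.
\end{proof}

\medskip
It is worth seeing where the gain came from. Magnifying the jumps by a factor of
$k$ multiplies their squares by $k^{2}$. But it multiplies the degree only by $k$,
and the amplified function is still bounded by $1$. Theorem \ref{angle} is already
enough to answer Problem \ref{prob} for $p>1$, because
$\Inf^{(p)}(f)=\int_0^1p\,\delta^{p-1}N_\delta(f)\,\mathrm{d}\delta$.

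\section{Upper Bound via Subgraphs of the Hypercube\label{SUB}}

Suppose that $f$ solves \textsc{Weak Parity} with bias $\delta$ on a set $V$, in
the sense that $x_1\cdots x_n\,f(x)\geq\delta$ for all $x\in V$. Then the subgraph
induced by $V$ is contained in $G_\delta(f)$. Thus the jump graph generalizes the
subgraphs studied in \cite{aabb}, and we can hope that a low degree forces it to
be sparse everywhere, rather than only on average. In this section we prove that
it does.

The starting point is the matrix $C:=A_f[t\mapsto t]$ of \textit{signed}
derivatives. The following bound on it is the main step in the work of Aaronson et
al.\ \cite{abkrt} on approximate degree. We include a proof from Bernstein's
inequality. The rotation used in this proof goes back to Ben Efraim and
Lust-Piquard \cite{belp}.

\begin{lemma}[after \cite{abkrt}]\label{commutator}
If $f$ is bounded and of degree $d$, then $\Vert C\Vert\leq d$.
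\end{lemma}

\begin{proof}
Let $M$ be the diagonal matrix with entries $f(x)$, so that $\Vert M\Vert\leq1$.
Let $A$ be the adjacency matrix of the hypercube, and set $L:=(nI-A)/2$. Then $L$
is symmetric, $L\chi_S=|S|\chi_S$, and
\[
C=\tfrac{1}{2}(MA-AM)=LM-ML.
\]
Consider $M(\theta):=e^{\ii\theta L}Me^{-\ii\theta L}$. For real $\theta$ it has
norm at most $1$, and $M^{\prime}(0)=\ii C$. In the orthonormal basis of
normalized characters, the $(T,S)$ entry of $M(\theta)$ is
\[
e^{\ii\theta(|T|-|S|)}\,\widehat{f}(S\triangle T).
\]
This vanishes unless $|S\triangle T|\leq d$, in which case
$\bigl||T|-|S|\bigr|\leq d$. So for any unit vectors $u$ and $v$, the function
$\theta\mapsto\langle u,M(\theta)v\rangle$ is a trigonometric polynomial of degree
at most $d$ that is bounded by $1$. Theorem \ref{bernstein} gives
$|\langle u,Cv\rangle|\leq d$.
\end{proof}

\medskip
By itself, Lemma \ref{commutator} says nothing about averages: $C$ is
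antisymmetric, so its entries sum to zero. To stop this cancellation, we attach to
each input a phase that oscillates with the value of $f$, and then average over
the frequency. (Averaging over unitary conjugates is a standard way to bound
entrywise matrix products; see for example \cite{bdm}.)

\begin{lemma}\label{lorentz}
Let $f$ be bounded and of degree $d$. For $\delta>0$, define
\[
h_\delta(t):=\frac{\delta t^{2}}{\delta^{2}+t^{2}}.
\]
Then $\Vert A_f[h_\delta]\Vert\leq d$.
\end{lemma}

\begin{proof}
For $\omega\in\mathbb{R}$, let $U_\omega$ be the diagonal unitary matrix with
entries $e^{\ii\omega f(x)}$. Fix an edge $(x,x^{j})$ and write $t=D_jf(x)$, so
that $f(x)-f(x^{j})=2t$. The corresponding entry of $U_\omega CU_\omega^{\ast}$ is
$te^{2\ii\omega t}$. Hence
\begin{equation}
B_\omega:=\frac{U_\omega CU_\omega^{\ast}-U_{-\omega}CU_{-\omega}^{\ast}}{2\ii}
=A_f\left[  t\mapsto t\sin2\omega t\right]  ,
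\end{equation}
and $\Vert B_\omega\Vert\leq\Vert C\Vert\leq d$ by Lemma \ref{commutator}. Now
draw $\omega>0$ from the probability density $2\delta e^{-2\delta\omega}$. Since
\begin{equation}
\int_{0}^{\infty}2\delta e^{-2\delta\omega}\,t\sin(2\omega t)\,\mathrm{d}\omega
=2\delta t\cdot\frac{2t}{4\delta^{2}+4t^{2}}=h_\delta(t),
\end{equation}
the average of the matrices $B_\omega$ is $A_f[h_\delta]$. The lemma follows from
the convexity of the norm.
\end{proof}

\begin{theorem}\label{spectral}
If $f$ is bounded and of degree $d$, then $\lambda(G_\delta(f))\leq2d/\delta$ for
all $0<\delta\leq1$.
\end{theorem}

\begin{proof}
The function $h_\delta$ is nonnegative, and is at least $\delta/2$ when
$|t|\geq\delta$. So the adjacency matrix of $G_\delta(f)$ is entrywise at most
$\frac{2}{\delta}A_f[h_\delta]$. Now use Lemma \ref{lorentz}.
\end{proof}

\medskip
The average degree of a graph is at most its spectral radius, so this proves
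Theorem \ref{main}(a).

\section{Consequences for Influences\label{INF}}

It remains to add up the contributions of the different jump sizes. We first do
this in the range where the sum converges.

\begin{theorem}\label{orlicz}
Let $f$ be bounded and of degree $d$. Let $\phi:[0,1]\rightarrow[0,\infty)$ be
nondecreasing and absolutely continuous, with $\phi(0)=0$. Then
\begin{equation}
\sum_{j=1}^{n}\E_{x}\phi\left(  |D_jf(x)|\right)  \leq\left\Vert A_f\left[
t\mapsto\phi(|t|)\right]  \right\Vert \leq2d\int_{0}^{1}\frac{\phi^{\prime
}(\delta)}{\delta}\,\mathrm{d}\delta. \label{orl}
\end{equation}
\end{theorem}

\begin{proof}
The first inequality is (\ref{avg}). For the second, write
\[
\phi(|t|)=\int_{0}^{1}\phi^{\prime}(\delta)\,\mathbf{1}[\,|t|\geq\delta\,]\,
\mathrm{d}\delta.
\]
This expresses the matrix in (\ref{orl}) as an integral of the adjacency matrices
of the graphs $G_\delta(f)$, with the nonnegative weights $\phi^{\prime}(\delta)$.
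The triangle inequality and Theorem \ref{spectral} finish the proof.
\end{proof}

\medskip
For $\phi(t)=t^{p}$ with $p>1$, the integral in (\ref{orl}) equals $p/(p-1)$. This
proves Theorem \ref{main}(b). We can also get much closer to $L_1$ than any power
does, and we can change the input distribution.

\begin{corollary}\label{logcor}
If $f$ is bounded and of degree $d$, then
\begin{equation}
\sum_{j=1}^{n}\E_{x}\frac{|D_jf(x)|}{\ln^{2}\left(  e/|D_jf(x)|\right)  }\leq4d,
\end{equation}
where a zero derivative contributes $0$.
\end{corollary}

\begin{proof}
Take $\phi(t)=t/\ln^{2}(e/t)$. With $u=\ln(e/\delta)$, we have
$\phi^{\prime}(\delta)=u^{-2}+2u^{-3}$. So the integral in (\ref{orl}) is
$\int_{1}^{\infty}(u^{-2}+2u^{-3})\,\mathrm{d}u=2$.
\end{proof}

\begin{corollary}\label{biased}
Let $\mu$ be the product distribution with $\Pr[x_j=1]=q_j$. If $f$ is bounded and
of degree $d$, then for all $p>1$,
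\begin{equation}
\sum_{j=1}^{n}2\sqrt{q_j(1-q_j)}\,\E_{x\sim\mu}|D_jf(x)|^{p}\leq\frac{2p}{p-1}\,d.
\label{biasedeq}
\end{equation}
\end{corollary}

\begin{proof}
The value $|D_jf(x)|$ does not depend on $x_j$. Hence the left side of
(\ref{biasedeq}) equals
\[
\sum_{x}\sum_{j=1}^{n}\sqrt{\mu(x)\mu(x^{j})}\,|D_jf(x)|^{p}.
\]
This is the quadratic form of $A_f[t\mapsto|t|^{p}]$ at the unit vector
$\sqrt{\mu}$, so Theorem \ref{orlicz} applies.
\end{proof}

\medskip
At $p=1$ the integral in (\ref{orl}) diverges at zero, but only logarithmically,
and we can cut it off using the number of coordinates. The next theorem does this
for an arbitrary set of coordinates. Theorem \ref{main}(c) is the case $J=[n]$.

\begin{theorem}\label{lone}
Let $f$ be bounded and of degree $d\geq1$, and let $J\subseteq[n]$ have size
$m\geq d$. Then
\begin{equation}
\sum_{j\in J}\E_{x}|D_jf(x)|\leq\frac{2}{\pi}\,d\left(  2+\ln\frac{m}{d}\right)  .
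\label{loneeq}
\end{equation}
\end{theorem}

\begin{proof}
For $\delta>0$, let
\[
H(\delta):=\sum_{j\in J}\E_{x}\frac{(D_jf(x))^{2}}{\delta^{2}+(D_jf(x))^{2}}.
\]
We have three bounds on this quantity. Each term is at most $1$, so
$H(\delta)\leq m$. Lemma \ref{lorentz} and (\ref{avg}) give
$H(\delta)\leq d/\delta$. Proposition \ref{parseval} gives
$H(\delta)\leq d/\delta^{2}$.

For every real $t$, we have
$\int_{0}^{\infty}\frac{t^{2}}{\delta^{2}+t^{2}}\,\mathrm{d}\delta=\frac{\pi}{2}|t|$.
Therefore the left side of (\ref{loneeq}) equals
\begin{align}
\frac{2}{\pi}\int_{0}^{\infty}H(\delta)\,\mathrm{d}\delta &  \leq\frac{2}{\pi
}\left(  \int_{0}^{d/m}m\,\mathrm{d}\delta+\int_{d/m}^{1}\frac{d}{\delta
}\,\mathrm{d}\delta+\int_{1}^{\infty}\frac{d}{\delta^{2}}\,\mathrm{d}
\delta\right) \\
&  =\frac{2}{\pi}\left(  d+d\ln\frac{m}{d}+d\right)  .
\end{align}
\end{proof}

\medskip
Notice that (\ref{loneeq}) does not involve $n$. So even at $p=1$, it gives a
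dimension-free bound on how many variables can be influential.

\begin{corollary}\label{count}
Let $f$ be bounded and of degree $d\geq1$, and let $0<\tau\leq1$. The number of
coordinates $j$ with $\E_{x}|D_jf(x)|\geq\tau$ is
$O\left(  \frac{d}{\tau}\log\frac{2}{\tau}\right)$.
\end{corollary}

\begin{proof}
Let $m$ be the number of such coordinates, and set $r:=m/d$. We may assume that
$r\geq1$. Theorem \ref{lone} gives $r\tau\leq\frac{2}{\pi}(2+\ln r)$, which implies
$r=O(\tau^{-1}\log(2/\tau))$.
\end{proof}

\medskip
For comparison, the earlier bounds on $\Inf^{(1)}$ and $\Inf^{(2)}$ give
$\min\{d^{2}/\tau,\,d/\tau^{2}\}$ here.

\section{Tightness, and the Case of Quantum Algorithms\label{TIGHT}}

To see that our bounds have the right form, we borrow a device from
\cite{aabb}: replacing each variable by the parity of a block.

\begin{proposition}\label{example}
For all integers $d,m\geq1$, there is a bounded $f$ of degree $d$ with
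$N_{1/m}(f)=dm$ and $\Inf^{(p)}(f)=dm^{1-p}$.
\end{proposition}

\begin{proof}
Divide $n=dm$ variables into blocks $S_1,\ldots,S_m$ of size $d$, and let
$f:=\frac{1}{m}\sum_{k=1}^{m}\chi_{S_k}$. Then $|D_jf(x)|=1/m$ for every $j$ and
every $x$.
\end{proof}

\medskip
Taking $m=\lfloor1/\delta\rfloor$ shows that Theorem \ref{main}(a) is tight to
within a factor of $4$ for all $d$ and $\delta$, and to within a factor of $2$ when
$1/\delta$ is an integer. Taking $m=1$ shows that the largest possible $L_p$
influence is $\Theta(d)$ for each fixed $p>1$. Taking $m=\lfloor1/\tau\rfloor$
shows that Corollary \ref{count} is tight except for the logarithm.

In these examples, all the derivatives have the same size. Could a single
polynomial come close to the bound of Theorem \ref{main}(a) at many different
sizes at once? That is what a counterexample at $p=1$ would have to do. The most
familiar bounded polynomials are the acceptance probabilities of quantum
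algorithms, which have degree at most $2T$ for a $T$-query algorithm \cite{bbcmw}.
For these, the usual hybrid and adversary arguments \cite{ambainis} give a linear
bound in terms of $T$. We record the proof without claiming it as new.

\begin{proposition}\label{quantum}
Suppose a quantum algorithm makes $T$ queries and accepts $x$ with probability
$(1+f(x))/2$. Then $\Inf^{(1)}(f)\leq2T$.
\end{proposition}

\begin{proof}
After a change of basis, a query has the form $O_x=P_0+\sum_jx_jP_j$, where
$P_0,\ldots,P_n$ are orthogonal projectors that sum to the identity. Run the
algorithm, reflect about the accepting subspace, and run the algorithm backwards.
This shows that
\[
f(x)=\langle v|\,O_xV_{2T-1}O_x\cdots V_1O_x\,|v\rangle
\]
for some unit vector $v$ and unitaries $V_t$ that do not depend on $x$. Let
$|a_t(x)\rangle$ be the part of this product to the right of the $t^{th}$ query,
and let $\langle b_t(x)|$ be the part to its left. Both are unit vectors. Changing
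the queries from $O_{x^{j}}$ to $O_x$ one at a time, we get
\[
D_jf(x)=x_j\sum_{t=1}^{2T}\langle b_t(x^{j})|P_j|a_t(x)\rangle.
\]
Hence
\[
|D_jf(x)|\leq\frac{1}{2}\sum_{t=1}^{2T}\left(  \Vert P_jb_t(x^{j})\Vert
^{2}+\Vert P_ja_t(x)\Vert^{2}\right)  .
\]
Now average over $x$, using that $x^{j}$ is also uniform, and sum over $j$. Each
value of $t$ contributes at most $1$.
\end{proof}

\medskip
This does not settle the general case, since a bounded polynomial of degree $d$
need not come from an algorithm that makes $O(d)$ queries.

\section{Open Problems\label{CONC}}

What remains of Problem \ref{prob} is the single exponent $p=1$. Our proofs allow
each dyadic range of jump sizes to contribute $O(d)$ to the $L_1$ influence, and
they treat the ranges separately. To remove the logarithm from Theorem
\ref{main}(c), one would have to show that all the ranges share one budget. It
would already be interesting to prove $\Inf^{(1)}(f)=o(d^{2})$ with no restriction
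on $n$.

Here are three narrower questions.

\begin{enumerate}
\item[(1)] Is the spectral version of the conjecture true? That is, does the
matrix with entries $|D_jf(x)|$ always have norm $O(d)$? Theorem \ref{orlicz} gives
this for every power $p>1$ of the entries. A counterexample might be easier to find
here than for the average.

\item[(2)] For homogeneous $f$, can the ideas of this paper be combined with those
of \cite{fhkl} to improve $O(d\log d)$ to $O(d)$?

\item[(3)] What is the best constant in Theorem \ref{main}(a)? By Proposition
\ref{example}, it lies between $1$ and $2$.
\end{enumerate}

\end{document}
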